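# Bosons on a three-leg flux ladder: proof of staggered-current order and exact location of the chiral-current reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that repulsive bosons on a three-leg ladder have a staggered-current phase near flux π. The result concerns the full Bose-Hubbard model in the thermodynamic limit, at small non-zero interaction and at any filling, including one third. We obtain closed formulas for the staggered current, the chiral current and the line on which the chiral current reverses, all asymptotically exact at weak interaction. The reversal line lies strictly inside the ordered phase, so an enlarged unit cell does not by itself reverse the current. At flux π the proof extends to any number of legs. Only the three-leg ladder has a threshold in the rung coupling, at $J_\perp=4J$.

## 1. Introduction

Bosonic ladders in a magnetic flux support Meissner and vortex phases [1], and their currents can be measured with ultracold atoms [2, 3]. For three legs at one-third filling, Kolley et al. [4] computed a phase diagram with the density-matrix renormalization group (DMRG). They found current patterns that the single-particle band does not predict. One of them is a staggered-current (SC) phase near flux π, to which they attributed a reversal of the chiral current. Yokoyama and Tada have since found this phase for hard-core bosons at half filling, on three and four legs [5, 6].

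The evidence for such order is numerical or, on two legs, also based on mean-field theory and bosonization [7–9]. We know of no proof. The system is expected to be gapless, the flux produces a sign problem, and a ladder lacks the classical Peierls condition used in recent work on gapless magnets [10].

Here we prove that the SC phase exists, and we determine its currents and boundaries at weak interaction. The proof does not reach the hard-core limit. For strong interactions we add a perturbative result: the value of $U$ above which the current reverses in the Meissner phase.

## 2. Model and method

We use the model of [4] in a translation-invariant gauge:

$$H=-J\sum_{r,\ell}\big(e^{i(\ell-2)\phi}a^\dagger_{r,\ell}a_{r+1,\ell}+{\rm h.c.}\big)-J_\perp\sum_{r,\ell}\big(a^\dagger_{r,\ell}a_{r,\ell+1}+{\rm h.c.}\big)+\frac U2\sum_{r,\ell}n_{r,\ell}(n_{r,\ell}-1).\tag{1}$$

Here $r$ labels the rungs, $\ell=1,2,3$ labels the legs, and $J,J_\perp,U>0$. There are $\nu$ bosons per rung, so one-third filling is $\nu=1$.

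A *ground state* is a translation-invariant state of the infinite ladder that has the lowest energy per rung at density $\nu$. This includes the space averages of thermodynamic limits of canonical ground states.

The chiral current $j_{\rm C}$ is half the difference of the outer-leg currents. Equivalently, it is $\frac12\langle\partial_\phi H\rangle$ per rung. For $0<\phi<\pi$ we call it *reversed* if it is negative. The rung current and the SC order parameter are

$$j_r=\frac{iJ_\perp}{2}\big[a^\dagger_{r,2}(a_{r,1}+a_{r,3})-{\rm h.c.}\big],\qquad j_{\rm S}=\lim_{R\to\infty}\Big\langle\Big|\frac1R\sum_{r=1}^R(-1)^rj_r\Big|\Big\rangle .\tag{2}$$

The $j_r$ commute, so the limit exists by the ergodic theorem. If $j_{\rm S}>0$, the correlations $\langle j_0j_r\rangle$ have long-range order and translation symmetry is spontaneously broken. At $\phi=\pi$, time reversal is then broken too.

The proof writes the Hamiltonian as a sum of normally ordered squares (Appendix A). It then shows that a state of low energy is locally close to one of two classical current patterns (Appendix B), and that cutting the ladder gains almost no energy (Appendix C). Finally, any domain wall is located by repeated halving. The energy costs of these steps are summable, and their sum is less than the energy of the wall (Appendix D).

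## 3. Phase diagram

### 3.1. Earlier results near flux π

On two legs, Dhar et al. [7] described the staggered state at mean-field level as a superposition of two band minima with relative phase $\pm\pi/2$. Our classical patterns have the same structure. Greschner et al. [8] explained the current reversal by the larger flux through an enlarged unit cell, and Uchino [9] analyzed it by bosonization.

Kolley et al. [4] applied the unit-cell argument to three legs. There it predicts a reversed current in the SC phase for $3\pi/4<\phi<\pi$. They also noted that the band minimum of the three-leg ladder stays at zero momentum. The mechanism used below is that interactions create a potential difference between the legs, which makes a second minimum degenerate with the first.

### 3.2. Overview for the three-leg ladder

For $3\pi/4<\phi\le\pi$ put

$$\gamma=-\cos\phi,\qquad \kappa=\Big(1+\frac{J_\perp^2}{2\gamma J^2}\Big)^{-1/2}.$$

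Define leg densities $\rho_1=\rho_3$ and $\rho_2$, and two further parameters $\tilde\nu$ and $z$, by

$$\rho_2+2\rho_1=\nu,\qquad \rho_2-\rho_1=\frac{2J(1-\gamma)}{\kappa U},\qquad \tilde\nu=\rho_2+2\gamma\rho_1,\qquad z=\frac{\rho_2-2\gamma\rho_1}{\kappa\tilde\nu}.\tag{3}$$

The number $z$ measures the imbalance between momenta $0$ and $\pi$.

**Theorem 1.** *Fix $\eta>0$ and consider all parameters with*

$$\eta\le J_\perp/J\le1/\eta,\quad \cos2\phi\ge\kappa+\eta,\quad |z|\le1-\eta,\quad \nu\ge\eta,\quad U\nu\le J/\eta .$$

*As $U/J\to0$, uniformly over these parameters and over all ground states,*

$$j_{\rm S}=J\tilde\nu\sqrt{(1-\kappa^2)(1-z^2)}+o(J\nu),\tag{4}$$

$$j_{\rm C}=\tfrac12J\tilde\nu\,|\tan\phi|\,(z-\kappa)+o(J\nu\sin\phi+U\nu^2).\tag{5}$$

*In particular, there is a $U_0(\eta)>0$ such that every ground state has SC long-range order when $0<U/J<U_0(\eta)$.*

The theorem covers both fixed filling and large filling at fixed $U\nu/J$. In the second case the ordered region has a finite width in flux. The condition $\cos2\phi>\kappa$ means $\phi\gtrsim0.90\pi$ at $J_\perp=J$, and $\phi\gtrsim0.86\pi$ at $J_\perp=1.6J$. It is a sufficient condition, and we do not claim that it marks a transition.

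### 3.3. Staggered-current phase at fixed filling

At fixed filling we also control the region $|z|\ge1$, which shows that the boundaries $z=\pm1$ are asymptotically sharp.

**Theorem 2.** *Fix $\nu>0$, $J_\perp/J>0$ and $\lambda\ge0$. Let $U/J\to0$ with $\phi=\pi-\delta$ and $\delta=\sqrt{\lambda U\nu/J}$. Put $\kappa=(1+J_\perp^2/2J^2)^{-1/2}$, and let $z_*$ be the point of $[-1,1]$ nearest to $(4\lambda-\kappa)/(3\kappa^2)$. For all ground states,*

$$\frac{j_{\rm S}}{J\nu}\to\sqrt{(1-\kappa^2)(1-z_*^2)},\qquad\text{and, if }\lambda>0,\qquad \frac{j_{\rm C}}{J\nu\delta}\to\frac{z_*-\kappa}{2}.$$

There are thus four regimes.

| Range of $4\lambda=4J\delta^2/(U\nu)$ | Limit of $j_{\rm S}$ | Chiral current |
|---|---|---|
| above $\kappa(1+3\kappa)$ | zero | normal |
| between $\kappa(1+3\kappa^2)$ and $\kappa(1+3\kappa)$ | positive | normal |
| between $\kappa(1-3\kappa)$ and $\kappa(1+3\kappa^2)$ | positive | reversed |
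| below $\kappa(1-3\kappa)$ | zero | reversed |

The last regime exists only for $J_\perp>4J$. At $\phi=\pi$, the limit of $j_{\rm S}$ is positive exactly when $J_\perp<4J$.

### 3.4. Chiral-current reversal in the staggered-current phase

For $\phi<\pi$, the level lines of $z$ follow from (3):

$$\frac{U\nu}{J}=\frac{4(1-\gamma)}{\kappa}\,\frac{\gamma(1+\kappa z)+(1-\kappa z)}{2\gamma(1+\kappa z)-(1-\kappa z)}.\tag{6}$$

As $U$ grows, order sets in at $z=1$, but the current reverses only at $z=\kappa$. For $\nu=1$ and $J_\perp=1.6J$, the values used in the finite-$U$ study of [4], these two lines behave as $U\simeq2.02J\delta^2$ and $U\simeq2.61J\delta^2$ when $\delta\to0$.

Hence an arbitrarily weak repulsion reverses the current at some flux, for every filling and every rung coupling. Moreover, between the two lines the unit cell is enlarged while the current keeps its normal direction. The effective-flux rule of section 3.1 therefore does not hold throughout the SC phase.

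### 3.5. Other numbers of legs

Let $\ell=1,\dots,N$ in (1). Define $j_r$ as the mean current on the bonds of rung $r$, each oriented from its odd leg to its even leg.

**Theorem 3.** *Let $\phi=\pi$, and fix $N\ge2$, $\nu>0$ and $J_\perp/J>0$. If $N=3$, assume $J_\perp<4J$. For all sufficiently small $U>0$, every ground state has $j_{\rm S}>0$.*

For $N=2$ this proves the weak-coupling loop-current order predicted in [7].

### 3.6. Chiral-current reversal in the Meissner phase at finite $U$

This subsection is perturbative and independent of the theorems. Take three legs, $\nu=1$ and $J\ll U,J_\perp$, and put $x=2+U/(\sqrt2J_\perp)$. To second order in $J$ (Appendix F),

$$j_{\rm C}=\frac{J^2\sin\phi}{6\sqrt2\,xJ_\perp}\left[\frac{(x+2)(3x+2)}{x-2}(1+\cos\phi)+\frac{3x^2-7x-4}{2x-1}\cos\phi\right].\tag{7}$$

For $U\to\infty$ this is the hard-core formula of [4]. The bracket changes sign in $0<\phi<\pi$ if and only if $3x^2-7x-4>0$, that is,

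$$U>\frac{\sqrt{97}-5}{3\sqrt2}\,J_\perp\approx1.14\,J_\perp .$$

## 4. Experimental realizations

The results apply to real-space ladders with on-site interactions, where local currents are measurable [3]. Equation (5) predicts a sign change of the space-averaged chiral current, which can be detected without selecting one of the two patterns. Equation (6) locates it in terms of $U\nu/J$, $J_\perp/J$ and $\phi$ alone. Interactions extending along the rung, as in a synthetic dimension, are not covered.

## 5. Summary

We proved SC long-range order on the three-leg ladder near flux π, and on ladders of any width at flux π. For three legs we obtained asymptotically exact currents, boundaries and the reversal line. The threshold $U_0$ is not explicit. Outside the ordered region we showed only that $j_{\rm S}$ vanishes in the limit. The hard-core SC phase and the vortex phases at intermediate flux remain open.

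## Appendix A. Sum of squares

Set $J=1$. In Appendices A–D, the positive constants $c,C$ and the rates in $o(\cdot)$ depend only on $\eta$. We write $X\asymp Y$ for $cY\le X\le CY$, and $|X|^2=X^\dagger X$. Sites are denoted by $x=(r,\ell)$. The hypotheses give $\rho_\ell\asymp\nu$.

Put $\mu=U\rho_2-2/\kappa$ and

$$w_x=a_x^{\dagger2}a_x^2-2\rho_xa_x^\dagger a_x+\rho_x^2 .$$

By (3), $H-\mu\sum_x n_x$ equals, up to a constant, $\frac U2\sum_x w_x$ plus a one-body operator. The latter consists of the hopping and the leg potentials $\frac2\kappa(\gamma,1,\gamma)$.

Its symbol $h(k)$ is tridiagonal. The off-diagonal entries are $-J_\perp$, the middle entry is $2/\kappa-2\cos k$, and the outer entries are $2\gamma/\kappa-2\cos(k\mp\phi)$. The outer entries are positive, since $\gamma\ge\cos2\phi>\kappa$. Using $J_\perp^2=2\gamma(\kappa^{-2}-1)$ gives

$$\det h(k)=\frac8\kappa\,\sin^2k\;(\cos2\phi+\kappa\cos k).\tag{A.1}$$

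Hence $h(k)\ge0$.

**Bond terms.** Let $s_r,d_r=(a_{r,1}\pm a_{r,3})/\sqrt2$ and $\alpha,\beta=\sqrt{(1\pm\kappa)/2}$. Define $p_r,q_r$ by

$$a_{r,2}=\alpha p_r+(-1)^r\beta q_r,\qquad \sqrt\gamma\,s_r=\beta p_r+(-1)^r\alpha q_r .$$

In terms of the Fourier amplitudes of $p_r$, $(-1)^rq_r$ and $d_r$, the form $h(k)$ is

$$2\kappa(1-\cos k)|p|^2+2\kappa(1+\cos k)|q|^2+2\gamma(\kappa^{-1}+\cos k)|d|^2-4\sin\phi\sin k\,{\rm Re}(\bar sd).$$

Let $h^0(k)$ be the symbol of $\sum_rt^0_r$, where

$$t_r^0=|p_{r+1}-p_r|^2+|q_{r+1}-q_r|^2+|d_r|^2+|d_{r+1}|^2 .$$

Then $h\le Ch^0$, and (A.1) gives $\det h\ge c\det h^0$. Together these imply $h\ge c_1h^0$ for a constant $c_1>0$.

The matrix Fejér–Riesz theorem [11] states that a non-negative matrix trigonometric polynomial of degree one has the form $|L_0+L_1e^{ik}|^2$. Apply it to $h-c_1h^0$. The one-body operator becomes $\sum_rt_r$, with $t_r=c_1t_r^0+|L_0a_r+L_1a_{r+1}|^2$. The last form vanishes on the two zero modes, which span the kernel of $t_r^0$. Therefore

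$$t_r\asymp t_r^0 .\tag{A.2}$$

For an interval $I$ of rungs, define

$$K_I=T_I+V_I,\qquad T_I=\sum_{r,\,r+1\in I}t_r,\qquad V_I=\frac U2\sum_{x\in I}w_x .$$

For adjacent intervals, $K_{I\cup I'}\ge K_I+K_{I'}$.

**Classical patterns.** Let $\Phi(P,Q)$ be the field with $p_r=P$, $q_r=Q$ and $d_r=0$. It satisfies $|\Phi_x|^2=\rho_x$ everywhere exactly on

$$\mathcal M=\big\{|P|^2=\tfrac12\tilde\nu(1+z),\ \ |Q|^2=\tfrac12\tilde\nu(1-z),\ \ {\rm Re}\,\bar PQ=0\big\}.$$

This set consists of two circles, exchanged by translation. The corresponding coherent states have $\langle K_I\rangle=0$. Substitution gives

$$(-1)^rj_r=\pm j_*,\qquad j_*=\tilde\nu\sqrt{(1-\kappa^2)(1-z^2)}\asymp\nu,\qquad {\rm Re}\,\bar s_rs_{r+1}=\frac{\tilde\nu(z-\kappa)}{2\gamma}.\tag{A.3}$$

The densities on two consecutive rungs determine $(|P|^2,|Q|^2,{\rm Re}\,\bar PQ)$ linearly. These three functions have independent gradients on $\mathcal M$. Rescaling by $\sqrt\nu$, compactness and quadratic growth at infinity then give

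$$\sum_{x\in\text{two consecutive rungs}}\big(|\Phi_x|-\sqrt{\rho_x}\big)^2\ge c\,{\rm dist}\big((P,Q),\mathcal M\big)^2 .\tag{A.4}$$

## Appendix B. Local rigidity

Divide the ladder into *cells* of $\xi=16\lceil(U\nu)^{-1/2}\rceil$ rungs. Put $\Delta=\nu/\xi\asymp U\nu^2\xi$. Since $\nu\xi^2\asymp1/U$ and $\nu\ge\eta$, we have $\nu\xi^{1/4}\to\infty$.

**Lemma 1.** *Take any state of one site and any $\Phi\in\mathbb C$. Put $\sigma=\langle|a-\Phi|^2\rangle$ and $\hat\sigma=\sigma+\sqrt\sigma$.*

*(a) $\langle w\rangle\ge\frac\rho2(|\Phi|-\sqrt\rho)^2-8\rho\hat\sigma$.*

*(b) Let $|\Phi|^2=\rho$ and $0\le\chi\le1$. Obtain $w^\chi$ by substituting $\Phi+\chi(a-\Phi)$ for $a$ in the normally ordered $w$. Then $\langle w^\chi\rangle\le3\langle w\rangle+48\rho\hat\sigma$.*

*Proof.* (a) Let $m=\langle a\rangle$ and $y=|\langle a^2\rangle|$. Both $|m-\Phi|^2$ and $\langle|a-m|^2\rangle$ are at most $\sigma$. By Cauchy–Schwarz, $|\langle(a-m)^2\rangle|\le\sqrt{\sigma(\sigma+1)}\le\hat\sigma$. Thus $\langle a^\dagger a\rangle\le y+2\hat\sigma$ and $\big||\Phi|-\sqrt y\big|\le2\sqrt{\hat\sigma}$. Since $\langle a^{\dagger2}a^2\rangle\ge y^2$,

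$$\langle w\rangle\ge(y-\rho)^2-4\rho\hat\sigma\ge\rho(\sqrt y-\sqrt\rho)^2-4\rho\hat\sigma ,$$

and (a) follows.

(b) With $\tilde a=a-\Phi$ we have $w^\chi=\chi^2Q_2+\chi^3Q_3+\chi^4Q_4$, where

$$Q_2=2\rho\tilde a^\dagger\tilde a+(\bar\Phi^2\tilde a^2+{\rm h.c.}),\qquad Q_3=2(\bar\Phi\tilde a^\dagger\tilde a^2+{\rm h.c.}),\qquad Q_4=\tilde a^{\dagger2}\tilde a^2 .$$

Here $|\langle Q_2\rangle|\le4\rho\hat\sigma$ and $|\langle Q_3\rangle|\le\frac12\langle Q_4\rangle+8\rho\sigma$. Hence $\langle w\rangle\ge\frac12\langle Q_4\rangle-12\rho\hat\sigma$ and $\langle w^\chi\rangle\le\frac32\langle Q_4\rangle+12\rho\hat\sigma$. ∎

**Lemma 2.** *Let $W$ consist of at most three consecutive cells, and let $A$ be one of them.*

*(a) $K_W\ge\frac12T_W-o(\Delta)$.*

*(b) There is a measurement on $A$, with outcomes $\Psi\in\mathcal M$, such that for every state*

$$\mathbb E\,\langle\tilde N\rangle\le C\nu\xi\,\big(\langle K_W\rangle/\Delta+o(1)\big),\qquad \tilde N=\sum_{x\in W\setminus A}|a_x-\Psi_x|^2 .$$

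*Here $\mathbb E$ averages over outcomes, and brackets following $\mathbb E$ refer to the conditional state.*

*Proof.* We use coherent states for a few modes, in the spirit of [12]. Choose at random one of the $\xi/2$ disjoint pairs of consecutive rungs in $A$. Take an adjacent segment $\Gamma\subset A$ of $b=\lfloor\sqrt\xi\rfloor$ rungs.

The averages $\bar p,\bar q$ of $p_r,q_r$ over $\Gamma$ are combinations of two orthonormal modes, with coefficients $O(b^{-1/2})$. Measure these two modes in the coherent-state basis. This produces values $(P,Q)$ of $(\bar p,\bar q)$ and a field $\Phi=\Phi(P,Q)$. Second moments of the outcomes are antinormally ordered, so they differ from normally ordered moments by $O(1/b)$.

For $x\notin\Gamma$, the operator $a_x-\Phi_x(\bar p,\bar q)$ is a combination of $p_r-\bar p$, $q_r-\bar q$ and $d_r$. By Cauchy–Schwarz and (A.2), any interval $X$ containing $x$ and $\Gamma$ satisfies

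$$\mathbb E\langle|a_x-\Phi_x|^2\rangle\le C\big(b^{-1}+|X|\langle T_X\rangle\big).\tag{B.1}$$

Apply this to the sites of the chosen pair, with $|X|=b+2$. A given bond lies in $X$ with probability at most $Cb/\xi$. Writing $t=\langle T_A\rangle/\Delta$, we obtain $\mathbb E\sigma\le C(1/b+t\nu/\xi)$. Consequently

$$\mathbb E\hat\sigma/\nu\le Ct/\xi+o(1)(1+t).$$

Outside $\Gamma$, the conditional states average to the original state. Lemma 1(a) and (A.4) therefore give

$$\langle V_A\rangle/\Delta\ge c\,\mathbb E\,{\rm dist}\big((P,Q),\mathcal M\big)^2/\nu-Ct/\xi-o(1)(1+t).\tag{B.2}$$

If $\xi$ exceeds a suitable constant, (B.2) implies $V_A\ge-\frac12T_A-o(\Delta)$. Otherwise $\nu\ge c/U$, and the bound $w_x\ge-\rho_x-\frac14$ gives $V_A\ge-C\Delta/\nu=-o(\Delta)$. Summing over the cells proves (a).

By (a), $T_W\le2K_W+o(\Delta)$ and $V_A\le K_W+o(\Delta)$. So (B.2) bounds the mean squared distance to $\mathcal M$ by $C\nu(\langle K_W\rangle/\Delta+o(1))$. Let $\Psi$ be a nearest point of $\mathcal M$. Summing (B.1) over $x\in W\setminus A$, with $X=W$, proves (b). ∎

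## Appendix C. Energy of a cut

Let $e$ be the infimum of the energy per rung of $K$ over translation-invariant states of any density. Lemma 2(a) and the coherent states give

$$-o(U\nu^2)\le e\le0 .\tag{C.1}$$

**Lemma 3.** *If $I$ consists of $n$ consecutive cells, then $K_I\ge|I|e-o(\Delta)$, uniformly in $n$.*

*Proof.* Let $E_n$ be the lowest eigenvalue of $K_I$, and put $D_n=n\xi e-E_n$. For $n\le3$, Lemma 2(a) gives $D_n\le o(\Delta)$. It remains to treat those $n\ge4$ for which $D_n=\max_{m\le n}D_m$.

Take a lowest eigenstate of $K_I$, and let $W$ be the two cells at either end. Then

$$\langle K_W\rangle\le E_n-E_{n-2}=2\xi e+D_{n-2}-D_n\le0 .$$

Measure the outer cell of $W$ as in Lemma 2 and discard it. Call the remaining cell $A'$. Lemma 2 gives

$$\mathbb E\langle\tilde N\rangle=o(\nu\xi),\qquad \langle T_W\rangle=o(\Delta),\qquad \langle V_{A'}\rangle\le o(\Delta).$$

On $A'$ apply a beam splitter with a vacuum ancilla, followed by a displacement. This channel acts on normally ordered expressions by

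$$a_x\mapsto\Psi_x+\chi_r(a_x-\Psi_x).$$

Let $\chi_r$ fall linearly from 1 on the innermost rung of $A'$ to 0 on the outermost.

By (A.2), the new mean of $T_{A'}$ is at most $C(\langle T_W\rangle+\xi^{-2}\mathbb E\langle\tilde N\rangle)=o(\Delta)$. We also have $\mathbb E\sum_{x\in A'}\hat\sigma_x=o(\nu\xi)$. By Lemma 1(b), the new mean of $V_{A'}$ is thus at most $o(\Delta)$. These terms replace $\langle K_W\rangle\ge-o(\Delta)$, and all other terms are unchanged.

Do this at both ends. For some pair of outcomes we obtain a state on $(n-2)\xi$ rungs with energy at most $E_n+o(\Delta)$. Its end rungs are in coherent states taken from patterns in $\mathcal M$.

Up to a phase, such a pattern takes two values on a rung, and these alternate. Copies of the state can therefore be joined at zero cost, after rotating their phases and inserting at most one coherent rung. Averaging over the global phase and over translations gives a translation-invariant state. If $L'\le n\xi$ is the period, then $E_n+o(\Delta)\ge L'e\ge n\xi e$. ∎

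**Fixing the density.** Let $\varepsilon(\nu)$ be the ground-state energy per rung of $H$, a convex function. Let $\varepsilon_{\rm cl}(\nu)=\mu\nu-\frac U2\sum_\ell\rho_\ell^2$ be the energy of the coherent states. It satisfies $\varepsilon_{\rm cl}'=\mu$ and $\mu'=U/3$.

By (C.1), $\varepsilon-\varepsilon_{\rm cl}=o(U\nu^2)$ on an interval of length $c\nu$ around $\nu$. By convexity, a supporting slope of $\varepsilon$ at $\nu$ equals $\mu(\nu')$ for some $\nu'=\nu(1+o(1))$.

From now on we build $K$ with $\nu'$, which changes $z$ and $\tilde\nu/\nu$ by $o(1)$. Every ground state of density $\nu$ then attains $e$. Dropping one bond gives

$$\langle K_I\rangle\le|I|e\le0\qquad\text{for every interval }I.\tag{C.2}$$

## Appendix D. Long-range order

For the $i$-th cell put $M_i=(\xi j_*)^{-1}\sum_r(-1)^rj_r$. Let $\tilde M_i$ be $M_i$ truncated to $[-1,1]$. For a block $B$ of consecutive cells, let $S_B$ be the average of the $\tilde M_i$. All these operators commute.

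Fix a long block $I$ and define

$$F=(K_I-|I|e)/\Delta+o(1).$$

By Lemma 3 and $e\le0$, the constant $o(1)$ can be chosen independently of $I$ so that

$$F\ge0,\qquad F\ge K_B/\Delta\quad\text{for every block }B\subset I.\tag{D.1}$$

Let $g(n,u)$ be the infimum of $\langle F\rangle$ over unit vectors that lie in the spectral subspace $|S_B|\le u$ for some block $B\subset I$ of $n$ cells.

### D.1. A wall in a short block costs energy

Measure one cell of a triple $W$ as in Lemma 2. Let $\varsigma=\pm1$ be the sign of the resulting pattern in (A.3), and put $Y=(\tilde N+1)/(\nu\xi)$.

For either of the other two cells, $M_i-\varsigma$ is the sum of a linear and a quadratic expression in $a-\Psi$. Their squares are bounded by $CY$ and $CY^2$, respectively. Using also the operator monotonicity of the square root,

$$(M_i-\varsigma)^2\le C(Y+Y^2),\qquad |M_i-\varsigma|\le C(\sqrt Y+Y).\tag{D.2}$$

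Fix $0<\theta<1/4$. Split a vector into its parts with $Y\le1$ and $Y>1$. The first inequality in (D.2) controls the first part, and Markov's inequality controls the second. This gives ${\rm Prob}(|M_i-\varsigma|>\theta)\le C_\theta\langle Y\rangle$.

Call two adjacent cells *bad* unless their values $M_i$ are both within $\theta$ of $+1$ or both within $\theta$ of $-1$. By Lemma 2(b), in any state,

$${\rm Prob}(\text{bad})\le C_\theta\big(\langle K_W\rangle/\Delta+o(1)\big).$$

Let $B$ have $n_0\ge3$ cells. If $|S_B|\le1-2\theta$, some pair in $B$ is bad. Sum the last inequality over all pairs, using triples inside $B$. The triples form at most four families of disjoint triples. By Lemma 2(a), each family obeys $\sum K_W\le K_B+n_0\,o(\Delta)$. With (D.1) we conclude that

$$g(n_0,1-2\theta)\ge c_\theta-n_0\,o(1),\tag{D.3}$$

where $0<c_\theta\le1$ does not depend on $n_0$.

### D.2. Cost of localization

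We use the IMS localization formula [13]. Let $B\subset I$ have $n$ cells, and let $f=(f_1,f_2,\dots)$ be a real vector function of the $\tilde M_i$ in $B$. On the joint spectral support of a unit vector $\psi$, suppose that $|f|=1$ and that $f$ is $\Lambda$-Lipschitz for the distance $\sum_i|\tilde M_i-\tilde M_i'|$. Then

$$\sum_m\langle f_m\psi,Ff_m\psi\rangle\le\langle F\rangle+C\Lambda^2\big(n+\langle F\rangle\big).\tag{D.4}$$

To prove this, decompose $\psi$ into joint eigenspaces of the $j_r$, with labels $\mathbf j$. The matrix elements of $\sum_mf_mK_If_m-K_I$ are those of $K_I$ multiplied by $-\frac12|f(\mathbf j)-f(\mathbf j')|^2$.

Each bond or rung term of $K_I$ changes at most two of the $j_r$, by finitely many bounded amounts. The multiplier is therefore $O(\Lambda^2/(\nu\xi)^2)$, and it vanishes unless the term touches $B$.

Let $N_r$ count the bosons on rung $r$; it commutes with $j_r$. Each term conserves the particle number on its support. In a fixed number sector, and apart from constants, its norm is at most $C(N_r+N_{r+1})$ or $C(N_r+UN_r^2)$. The error in $K_I$ is thus at most

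$$C\Lambda^2(\nu\xi)^{-2}\sum_{r\in B^+}\langle\nu+N_r^2/\nu\rangle ,$$

where $B^+$ is $B$ together with its neighboring cells in $I$.

Since $w_x\ge\frac12n_x^2-C\nu^2$, (D.1) gives $\sum_{r\in B^+}N_r^2\le C\nu^2\xi(n+F)$. Dividing by $\Delta$ and using $\nu\ge\eta$ proves (D.4).

### D.3. Halving the block

Let $\psi$ be supported on $|S_B|\le u$, where $B$ has $2n$ cells. Put $\zeta=n^{-1/4}$. Slide a window of $n$ cells from the left half of $B$ to the right half, in steps of at most $\zeta n$ cells. This requires at most $C/\zeta$ windows $B_m$.

Successive values $S_{B_m}$ differ by at most $2\zeta$, and $S_B$ is the mean of the first and the last. Hence some $S_{B_m}$ is within $\zeta$ of $S_B$.

Let $\varphi_m$ equal 1 for $|S_{B_m}|\le u+\zeta$, equal 0 for $|S_{B_m}|\ge u+2\zeta$, and be linear in between. Then $|\varphi|\ge1$ on the support of $\psi$. So $f=\varphi/|\varphi|$ satisfies the hypotheses of (D.4), with $\Lambda^2\le C\zeta^{-3}n^{-2}=C\zeta/n$.

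Each $f_m\psi$ is supported on $|S_{B_m}|\le u+2\zeta$. Therefore

$$1+g(n,u+2\zeta)\le(1+C\zeta)\big(1+g(2n,u)\big).\tag{D.5}$$

Let $n_k=2^kn_0$ and $\zeta_k=n_k^{-1/4}$. First choose $n_0$, depending only on $\theta$ and $\eta$, so large that

$$2\sum_k\zeta_k\le\theta,\qquad \prod_k(1+C\zeta_k)\le1+c_\theta/4 .$$

Then take $U$ so small that the right side of (D.3) is at least $3c_\theta/4$. Iterating (D.5) gives

$$g(n_k,1-3\theta)\ge c_\theta/4\tag{D.6}$$

for every $k$ and every $I$ with at least $n_k$ cells.

### D.4. Proof of Theorem 1

Let $I$ have exactly $n_k$ cells. Choose functions $f_1,f_2$ of $S_I$ with $f_1^2+f_2^2=1$, such that $f_1=1$ for $|S_I|\le1-4\theta$ and $f_1=0$ for $|S_I|\ge1-3\theta$. This is possible with $\Lambda\le C/(\theta n_k)$.

Inequality (D.4) extends to mixed states by linearity. In a ground state, $\langle F\rangle=o(1)$ by (C.2). Together with (D.6) and $F\ge0$, this gives

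$$\frac{c_\theta}{4}\,{\rm Prob}\big(|S_I|\le1-4\theta\big)\le o(1)+C_\theta/n_k .$$

The truncation is negligible, since (C.2), Lemma 2(b) and (D.2) give $\langle|M_i-\tilde M_i|\rangle=o(1)$. Letting $k\to\infty$ at fixed $U$, we find

$$|j_{\rm S}/j_*-1|\le4\theta+C_\theta\,o(1).$$

As $\theta$ is arbitrary, this proves (4).

For the chiral current, translation invariance gives

$$j_{\rm C}=\sin\phi\,{\rm Re}\langle s_r^\dagger s_{r+1}+d_r^\dagger d_{r+1}\rangle-\cos\phi\,{\rm Im}\langle d_r^\dagger(s_{r+1}-s_{r-1})\rangle .\tag{D.7}$$

By (A.2), the terms containing $d$ are bounded by $C\langle t_r\rangle$. This is $o(U\nu^2)$ by Lemma 2(a) and (C.2). Average the remaining term over the bonds of a cell, and measure an adjacent cell. By Lemma 2(b) and Cauchy–Schwarz, replacing $a$ by $\Psi$ changes $\langle s_r^\dagger s_{r+1}\rangle$ by $o(\nu)$. Now (A.3) gives (5). ∎

## Appendix E. Proofs of Theorems 2 and 3

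**Theorem 2.** In the stated limit, (3) gives $\tilde\nu\to\nu$ and $z\to z(\lambda)=(4\lambda-\kappa)/(3\kappa^2)$. If $|z(\lambda)|<1$, Theorem 1 applies.

For the remaining $\lambda$, use the variables $p,q,d$ belonging to $\phi=\pi$. Constants may now depend on the fixed parameters. For a translation-invariant state of density $\nu$, put

$$\tau=\langle t_r^0\rangle,\qquad Z=\langle|p_r|^2-|q_r|^2\rangle/\nu .$$

By (A.2), its energy per rung at flux $\pi$ is at least $-2\nu/\kappa+c\tau$. The calculation behind (D.7) shows that changing the flux to $\pi-\delta$ adds

$$-\delta^2\,{\rm Re}\langle s_r^\dagger s_{r+1}\rangle+O(\delta\tau+\delta^4).$$

A coherent trial state has energy $-2\nu/\kappa+O(U)$. Hence ground states have $\tau=O(U)$.

By translation invariance, $\langle p_r^\dagger q_r\rangle$ alternates in sign. It changes by $O(\sqrt\tau)$ between neighboring rungs, so it is $o(1)$. It follows that

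$$\langle|p_r|^2+|q_r|^2\rangle=\nu+o(1),\qquad {\rm Re}\langle s_r^\dagger s_{r+1}\rangle=\tfrac12\nu(Z-\kappa)+o(1).$$

For $\lambda>0$, (D.7) then gives $j_{\rm C}/(\nu\delta)=\frac12(Z-\kappa)+o(1)$.

Take ground states at $\lambda$ and $\lambda'$, and use each as a trial state for the other flux. Adding the two inequalities gives

$$(\lambda-\lambda')(Z-Z')\ge-o(1).$$

For $\lambda'>0$ with $|z(\lambda')|<1$, Theorem 1 gives $Z'\to z(\lambda')$. Letting $\lambda'$ approach the edges of this interval shows that $Z\to1$ if $z(\lambda)\ge1$, and $Z\to-1$ if $z(\lambda)\le-1$. This proves the claim for $j_{\rm C}$.

Finally, $(-1)^rj_r$ is a constant multiple of $i(p_r^\dagger q_r-q_r^\dagger p_r)$. Let $\varsigma_\infty$ be the sign of the limiting staggered average in (2). It depends only on distant rungs, so it commutes with local operators. By the ergodic theorem, $j_{\rm S}=\frac12\langle\varsigma_\infty(j_0-j_1)\rangle$. Cauchy–Schwarz gives $j_{\rm S}^2\le C\langle|p_r|^2\rangle\langle|q_r|^2\rangle\to0$. ∎

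**Theorem 3.** Put $y=U\nu$, and add a potential $y\varrho_\ell$ to the hopping. Let $\mu_0,\mu_\pi$ be the lowest eigenvalues at $k=0,\pi$. They are simple, with positive normalized eigenvectors $u,v$. We solve for $(\varrho,z)$ in

$$\varrho_\ell=\tfrac12(1+z)u_\ell^2+\tfrac12(1-z)v_\ell^2,\qquad (\mu_0-\mu_\pi)/y=0 .$$

At $y=0$, the vector $u$ is proportional to $\sin\frac{\pi\ell}{N+1}$, multiplied by $\alpha$ on even legs and by $\beta$ on odd legs. For $v$, exchange $\alpha$ and $\beta$. Here $\kappa=(1+J_\perp^2\cos^2\frac\pi{N+1})^{-1/2}$.

The second equation becomes $\sum_\ell\varrho_\ell(u_\ell^2-v_\ell^2)=0$, with solution

$$\kappa z=-\frac{\sum_\ell(-1)^\ell\sin^4\frac{\pi\ell}{N+1}}{\sum_\ell\sin^4\frac{\pi\ell}{N+1}} .$$

The numerator vanishes for even $N$, by reflection. It vanishes for odd $N\ge5$, by expanding $\sin^4$ in cosines. For $N=3$ we get $\kappa z=-1/3$. Thus $|z|<1$ under the hypotheses.

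After eliminating $\varrho$, the $z$-derivative of the second equation is $\frac12\sum_\ell(u_\ell^2-v_\ell^2)^2>0$. The implicit function theorem gives a smooth solution for small $y$. Set $\rho=\nu\varrho$ and $\mu=\mu_0=\mu_\pi$.

At flux $\pi$ the symbol satisfies $h(k)=\cos^2\frac k2\,h(0)+\sin^2\frac k2\,h(\pi)$. We may therefore take

$$t_r=\tfrac14\big|h(0)^{1/2}(a_r+a_{r+1})\big|^2+\tfrac14\big|h(\pi)^{1/2}(a_r-a_{r+1})\big|^2 .$$

Write $a_r=p_ru+(-1)^rq_rv+d_r$ with $d_r\perp u,v$. The forms $t_r$ and $t_r^0$ have the same kernel, so (A.2) holds.

Define $\mathcal M$ as before, with $\tilde\nu=\nu$. The vectors $(u_\ell^2)$ and $(v_\ell^2)$ are independent and $u_\ell v_\ell>0$, so (A.4) holds. The patterns have $(-1)^rj_r=\pm j_*$ with $j_*\asymp\nu$, because at $y=0$ every rung bond contributes a positive multiple of $\alpha^2-\beta^2$.

The coherent patterns minimize the classical energy, so $\varepsilon_{\rm cl}'=\mu$. First-order perturbation theory for $\mu_0$ gives $\mu'\asymp U$. The proof of (4) in Appendices B–D used only these properties. ∎

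## Appendix F. Strong-rung limit

Put $c=\cos\phi$. At $J=0$, each rung holds one boson in the orbital $(\frac12,\frac1{\sqrt2},\frac12)$. A hop along the legs leaves one rung empty and puts two bosons on its neighbor. Let $|\ell m\rangle$ be the normalized state with bosons on legs $\ell$ and $m$.

Use the even basis $(|11\rangle+|33\rangle)/\sqrt2$, $|22\rangle$, $|13\rangle$, $(|12\rangle+|23\rangle)/\sqrt2$, and the odd basis $(|11\rangle-|33\rangle)/\sqrt2$, $(|12\rangle-|23\rangle)/\sqrt2$. Up to an overall phase in each sector, the hopping amplitudes are $\frac J2(c,\sqrt2,c,1+c)$ and $\frac J2\sin\phi\,(1,1)$. The excitation-energy matrices are $\sqrt2J_\perp$ times

$$\begin{pmatrix}x&0&0&-1\\0&x&0&-\sqrt2\\0&0&2&-1\\-1&-\sqrt2&-1&2\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}x&-1\\-1&2\end{pmatrix}.$$

Inverting them and counting both hopping directions gives the second-order energy per rung:

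$$-\frac{\sqrt2J^2}{J_\perp}\left[\frac{c^2+2}{4x}+\frac{c^2}{8}+\frac{\big((3x+2)c+2x+4\big)^2}{24x(x-2)}+\frac{(1-c^2)(x+4)}{4(2x-1)}\right].$$

Half its derivative with respect to $\phi$ is (7).

## References

[1] E Orignac and T Giamarchi, Phys. Rev. B **64**, 144515 (2001).

[2] M Atala et al., Nature Phys. **10**, 588 (2014).

[3] A Impertro et al., arXiv:2412.09481.

[4] F Kolley, M Piraud, I P McCulloch, U Schollwöck and F Heidrich-Meisner, New J. Phys. **17**, 092001 (2015).

[5] T Yokoyama and Y Tada, arXiv:2604.11169.

[6] T Yokoyama and Y Tada, arXiv:2611.27749.

[7] A Dhar et al., Phys. Rev. A **85**, 041602 (2012); Phys. Rev. B **87**, 174501 (2013).

[8] S Greschner et al., Phys. Rev. Lett. **115**, 190402 (2015).

[9] S Uchino, arXiv:1603.05141.

[10] C Yin and A Lucas, arXiv:2603.13212.

[11] M A Dritschel and J Rovnyak, *The operator Fejér–Riesz theorem*, arXiv:0903.3639.

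[12] E H Lieb, R Seiringer and J Yngvason, Phys. Rev. Lett. **94**, 080401 (2005).

[13] H L Cycon, R G Froese, W Kirsch and B Simon, *Schrödinger Operators* (Springer, 1987), chapter 3. For a discrete version see E H Lieb and J P Solovej, Commun. Math. Phys. **217**, 127 (2001).
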